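\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{enumitem}
\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Claim}[theorem]{Claim}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\C}{\mathcal C}

\title{The exact number of triangles in a graph without pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cui, Gy\H ori, Zhang and Zhu recently showed that the maximum number $\ex(n,K_3,C_5)$ of triangles in an $n$-vertex $C_5$-free graph is $(1+o(1))(n/3)^{3/2}$. We prove that $\ex(n,K_3,C_5)\le(n/3)^{3/2}+n/6$ for all large $n$, and we obtain exact values. For every large prime power $q$, the maximum is $q^3+q^2$ when $n=3q^2+q$, and it is $(q+1)(q^2+q+1)$ when $n=3(q^2+q+1)$. In the first case the extremal graphs are exactly the doubled affine planes. The proofs rest on a stability theorem of optimal order.

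As applications, we show that $n/6$ is the true second term for almost all $n$, and we obtain exact results for triple systems without short Berge cycles.
\end{abstract}

\section{Introduction}

For graphs $H$ and $F$, the generalized Tur\'an number $\ex(n,H,F)$ is the largest number of copies of $H$ in an $F$-free graph of order $n$. Alon and Shikhelman \cite{AS} began the systematic study of this function, but the two problems about triangles and pentagons are older. Erd\H os's conjecture on $\ex(n,C_5,K_3)$ was proved in \cite{Grz,HHKNR}. The opposite function $\ex(n,K_3,C_5)$ was introduced by Bollob\'as and Gy\H ori \cite{BG}, who showed that it has order $n^{3/2}$.

Their lower bound comes from the following construction. A \emph{partial linear space} consists of $b$ points and a family of $a$ sets of points, called lines, such that two points lie on at most one line. Lines may be empty. Replace every point by two adjacent vertices, and replace every line by one vertex joined to both copies of each of its points. We call the result a \emph{Bollob\'as--Gy\H ori graph}. It has $a+2b$ vertices, no pentagon, and one triangle for each incidence. Projective planes give $(1-o(1))(n/3)^{3/2}$ triangles in this way. The constant in the upper bound was lowered in a series of papers \cite{AS,EMSG,EM,FO,LHL}, and the gap was closed very recently.

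\begin{theorem}[Cui, Gy\H ori, Zhang and Zhu \cite{CGZZ}]\label{thm:old}
$\ex(n,K_3,C_5)=(1+o(1))(n/3)^{3/2}$.
\end{theorem}

The proof uses regularity and removal lemmas, and it gives no explicit error term. It is natural to ask for an exact result, such as F\"uredi's theorem \cite{Fu} on $\ex(n,C_4)$ or the theorem of Keevash, Sudakov and Verstra\"ete \cite{KSV} on $\ex(n,\{C_4,C_5\})$. We prove one. Define $s=s(n)\ge0$ and $f(n)$ by
\[
 n=3s^2+s,\qquad f(n)=s^3+s^2 .
\]

\begin{theorem}\label{thm:main}
For all sufficiently large $n$,
\[
 \ex(n,K_3,C_5)\le\lceil f(n)\rceil\le\Bigl(\frac n3\Bigr)^{3/2}+\frac n6 .
\]
Moreover, the following hold for all sufficiently large integers $q$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A $C_5$-free graph on $3q^2+q$ vertices has at most $q^3+q^2$ triangles. Equality holds if and only if it is the Bollob\'as--Gy\H ori graph of an affine plane of order $q$.
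\item A $C_5$-free graph on $3(q^2+q+1)$ vertices has at most $(q+1)(q^2+q+1)$ triangles. The Bollob\'as--Gy\H ori graph of a projective plane of order $q$ attains this bound.
\end{enumerate}
In particular, both bounds are exact when $q$ is a large prime power.
\end{theorem}

We do not determine $\ex(n,K_3,C_5)$ for every $n$. By (i), doing so would decide for which large orders an affine plane exists. We also do not know whether some Bollob\'as--Gy\H ori graph is extremal for every large $n$. What we prove for every large $n$ is a stability theorem.

Let $t(G)$ be the number of triangles in $G$, and let $G^\triangle$ be the spanning subgraph formed by the edges that lie in triangles. Let $r(G)$ be the least size of a vertex set $W$ such that $(G-W)^\triangle$ is a Bollob\'as--Gy\H ori graph.

\begin{theorem}\label{thm:stab}
There is a constant $c>0$ such that, for large $n$, every $C_5$-free graph $G$ of order $n$ with $r(G)\ge1$ satisfies
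\[
 t(G)\le f(n)-c\sqrt n\,r(G)\qquad\text{and}\qquad t(G)\le f(n)-\bigl(\tfrac14-o(1)\bigr)\sqrt{n/3}.
\]
\end{theorem}

The first inequality is best possible up to the value of $c$. Indeed, adding $j$ disjoint copies of $K_4$ to the graph of an affine plane gives $r(G)\ge j$ and $t(G)\ge f(n)-O(j\sqrt n)$.

\subsection{Applications}

The upper bound in Theorem~\ref{thm:main} is very close to the truth for other values of $n$ too.

\begin{theorem}\label{thm:second}
We have $\ex(n,K_3,C_5)=(n/3)^{3/2}+O(n^{1.025})$. For all $n$ in a set of density one,
\[
 \ex(n,K_3,C_5)=\Bigl(\frac n3\Bigr)^{3/2}+\frac n6+O(n^{0.56}).
\]
\end{theorem}

The two exponents come only from gaps between primes. If the gap after $x$ is always $o(\sqrt x)$, then our proof gives $(n/3)^{3/2}+n/6+o(n)$ for all $n$.

The second application concerns hypergraphs. A Berge cycle of length $\ell$ is a cyclic sequence of $\ell$ distinct vertices in which the consecutive pairs are covered by $\ell$ distinct hyperedges, one for each pair. Let $\ex_3(n,\mathcal B)$ be the largest number of triples on $n$ vertices with no Berge cycle of length $3$, $4$ or $5$. Its asymptotic value, conjectured by Gy\H ori and Salia, was found in \cite{CGZZ}.

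\begin{theorem}\label{thm:berge}
For every large prime power $q$,
\[
 \ex_3(3q^2+q,\mathcal B)=q^3+q^2,\qquad \ex_3\bigl(3(q^2+q+1),\mathcal B\bigr)=(q+1)(q^2+q+1).
\]
Both estimates of Theorem~\ref{thm:second} also hold for $\ex_3(n,\mathcal B)$.
\end{theorem}

Section~\ref{sec:prelim} collects preliminaries. Sections~\ref{sec:limit} and~\ref{sec:bip} find the approximate structure of nearly extremal graphs. The orientation of books, the capacity function, the quartic inequality and the neighborhood argument used there are due to \cite{CGZZ}. We prove them again in a limit setting, because we need the case of equality. Section~\ref{sec:exact} is the main new step and passes from approximate to exact structure. The plan of combining a minimum degree condition with pseudorandomness follows \cite{KSV}. Section~\ref{sec:completion} proves Theorems~\ref{thm:main} and~\ref{thm:stab}, and Section~\ref{sec:app} proves the applications.

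\section{Preliminaries and a reduction}\label{sec:prelim}

Throughout, $\lambda=\sqrt{n/3}$. We write $d_S(v)$ for the number of neighbors of $v$ in $S$, $\tau(v)$ for the number of triangles containing $v$, $N[v]$ for the closed neighborhood, and $N_2(v)$ for the set of vertices at distance two from $v$.

Since $s=\sqrt{\lambda^2+1/36}-1/6$ and $f'(n)=(3s^2+2s)/(6s+1)$, we have
\begin{equation}\label{eq:f}
 f(n)=\lambda^3+\tfrac12\lambda^2-\tfrac5{24}\lambda+O(1),\qquad f'(n)\ge\tfrac12\lambda\quad(n\ge1).
\end{equation}
If a partial linear space has $b$ points, $a$ lines and $e$ incidences, then counting pairs of points and applying Cauchy--Schwarz gives the classical inequality $e(e-a)\le ab(b-1)$.

\begin{lemma}\label{lem:num}
Let $n$ be large, and let $a,b,e\ge0$ be reals with $a+2b=n$ and $e(e-a)\le ab(b-1)$. Then $e\le f(n)+O(1/\lambda)$. If $s$ and $b$ are integers and $e\ge f(n)$, then $b=s^2$, $e=f(n)$ and $e(e-a)=ab(b-1)$.
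\end{lemma}

\begin{proof}
Write $b=s^2-x$ and $a=s^2+s+2x$, so that $x\le s^2$. With $f=f(n)$, expansion gives
\begin{equation}\label{eq:h}
 h(x):=ab(b-1)-f(f-a)=(s^2+s)x-(3s^2-s-2-2x)x^2 .
\end{equation}
Hence $h(x)\le(s^2+s)x-(s^2-s-2)x^2\le O(s^2)$. The first statement follows from $(e-f)(e+f-a)\le h(x)$. The same bound shows that $h(x)<0$ when $x\le-1$ or $x\ge2$, and $h(1)=-2s^2+2s+4<0$. As $h(0)=0$, the second statement follows.
\end{proof}

A \emph{block} is a class of the equivalence relation on triangles generated by sharing an edge. A \emph{book} is a set of triangles with a common edge, its \emph{spine}; the other vertices are its \emph{pages}. The next facts are known \cite{EMSG,EM}.

\begin{lemma}\label{lem:local}
Let $G$ be a $C_5$-free graph in which every edge lies in a triangle.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\tau(v)\le d(v)$ for every vertex $v$.
\item If nonadjacent vertices $u,v$ have distinct common neighbors $x,x'$, then $xx'$ is an edge and $uxx'$ is the only triangle containing $ux$. In particular, $u$ and $v$ have at most two common neighbors.
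\item Every block is a book or a $K_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The neighborhood of $v$ contains no path with three edges, so its components are stars and triangles. This gives (a). In (b), a triangle $uxw$ with $w\ne x'$ would give the pentagon $uwxvx'$. For (c), suppose that a triangle $xyz$ shares $xy$ with another triangle $xyw$ and shares $xz$ with another triangle $xzw'$. Then $w=w'$, since otherwise $w'zywx$ is a pentagon. So we have a $K_4$, and no further triangle can share an edge with it.
\end{proof}

By (a), at most $3d(v)$ walks of length two start at $v$ and end in $N[v]$. Together with (b), this gives, for every vertex $v$ and every vertex set $S$,
\begin{equation}\label{eq:two}
 \sum_{x\in N(v)}d_S(x)\le2|S\cap N_2(v)|+3d(v).
\end{equation}

\begin{lemma}[Conlon, Fox, Sudakov and Zhao {\cite[Corollary~1.4]{CFSZ}}]\label{lem:removal}
In a $C_5$-free graph of order $n$, some set of $o(n^{3/2})$ edges meets every triangle.
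\end{lemma}

Call a $C_5$-free graph of order $n$ \emph{reduced} if every edge lies in a triangle and $\tau(v)\ge\lambda/4$ for every $v$. Applying \eqref{eq:two} with $S=V$ gives $d(v)(\lambda/4-3)\le6\lambda^2$. So in a large reduced graph
\begin{equation}\label{eq:deg}
 \lambda/4\le d(v)\le25\lambda\qquad(v\in V).
\end{equation}
A \emph{near-extremal sequence} is a sequence of reduced graphs $G$ whose orders $n$ tend to infinity and for which $t(G)\ge(1-o(1))\lambda^3$. We pass to subsequences freely, and all $o(\cdot)$ terms are uniform over vertices and vertex sets. In Section~\ref{sec:completion} we reduce Theorem~\ref{thm:stab} to such sequences.

Let $G$ belong to a near-extremal sequence. Following \cite{CGZZ}, we form an oriented graph $D$ by sending an arc from each end of each spine to each of its pages. In a block with only one triangle, any edge may serve as the spine. Different blocks are edge-disjoint, so there are $o(\lambda^3)$ blocks by Lemma~\ref{lem:removal}. Hence $D$ contains all but $o(\lambda^3)$ edges of $G$ and has $2t(G)-o(\lambda^3)$ arcs. Its underlying graph has no triangle and no pentagon, and so it has no closed walk of length five.

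The aim of the next two sections is the following statement.

\begin{proposition}\label{prop:approx}
Every near-extremal sequence has a subsequence with partitions $V=X\sqcup Y$ such that $|X|=(2+o(1))\lambda^2$, $|Y|=(1+o(1))\lambda^2$, and for all $S,T\subseteq V$ the number of arcs of $D$ from $S$ to $T$ is
\[
 |S\cap X|\,|T\cap Y|/\lambda+o(\lambda^3).
\]
\end{proposition}

\section{A weighted limit for book graphs}\label{sec:limit}

For functions of two variables on a probability space, write $g^*(x,y)=g(y,x)$, $(g\circ h)(x,y)=\int g(x,z)h(z,y)\,dz$ and $\|g\|_\square=\sup_{S,T}|\int_{S\times T}g|$. The \emph{capacity} of $k$ is
\[
 \C_k=k\circ k^*+\tfrac12\,k^*\circ k+k\circ k+k^*\circ k^* .
\]
Thus a walk $x\leftarrow z\rightarrow y$ has coefficient $1/2$, and every other walk of length two has coefficient $1$. Call $k$ \emph{admissible} if $k\ge0$, $k\in L^2$ and $\C_k\le1$ almost everywhere. We write $K=k+k^*$.

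\begin{lemma}\label{lem:diag}
If $k$ is admissible, then for almost every $x$,
\begin{equation}\label{eq:diag}
 \int\bigl(k(x,z)^2+\tfrac12k(z,x)^2+2k(x,z)k(z,x)\bigr)\,dz\le1 .
\end{equation}
Consequently $\int K(x,z)^2\,dz\le2$ for almost every $x$, and $\|K\|_2^2\le4/3$.
\end{lemma}

\begin{proof}
Let $\Phi(x)=(k(x,\cdot),k(\cdot,x))\in L^2\times L^2$. Then $\C_k(x,y)$ is a continuous bilinear function of $\Phi(x)$ and $\Phi(y)$. By separability, for almost every $x$ each neighborhood of $\Phi(x)$ has a preimage of positive measure. So the bound $\C_k\le1$ extends to the point $(x,x)$, which is \eqref{eq:diag}. The integrand in \eqref{eq:diag} is at least $K(x,z)^2/2$. Integrating over $x$ gives $\frac32\|k\|_2^2+2\int kk^*\le1$, while $\|K\|_2^2=2\|k\|_2^2+2\int kk^*$.
\end{proof}

Identify the vertices of $G$ with the $n$ intervals of length $1/n$ in $[0,1]$, in an order to be chosen. Let $w_n(x,y)=\sqrt n$ if $xy$ is an arc of $D$, and let $w_n(x,y)=0$ otherwise.

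\begin{proposition}\label{prop:limit}
Along a subsequence, and with suitable vertex orders, $w_n$ converges in the cut norm to an admissible function $k$ with $\int k\ge\frac2{3\sqrt3}$ and
\begin{equation}\label{eq:noC5}
 \int(K\circ K)(x,y)\,K(y,z)\,(K\circ K)(z,x)\,dx\,dy\,dz=0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $W_n=w_n+w_n^*$. By \eqref{eq:deg}, its row and column integrals are at most $15$. Let $R_n(u,v)$ be the number of common neighbors of $u$ and $v$ in $G$ if $v\in N[u]$, and let it be $0$ otherwise. The row integrals of $R_n$ are at most $45/\sqrt n$. If two nonadjacent vertices have two common neighbors in $D$, then by Lemma~\ref{lem:local} they are pages of the same book, and both walks have coefficient $1/2$. Therefore
\begin{equation}\label{eq:cap}
 \C_{w_n}\le1+R_n .
\end{equation}

We first construct $k$, by the argument of Lov\'asz and Szegedy \cite{LS}; see also \cite{BCCZ}. Let $\mathcal P$ be a partition of $V$ into at most $m$ parts, and let $w_{\mathcal P}$ be the average of $w_n$ on products of parts. By Cauchy--Schwarz and \eqref{eq:cap},
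\begin{equation}\label{eq:L2}
 \|w_{\mathcal P}\|_2^2\le\sum_{P\in\mathcal P}\frac1{|P|}\int_{P\times P}w_n\circ w_n^*\le1+\frac{45m}{\sqrt n},
\end{equation}
where $|P|$ denotes measure and empty parts are omitted. If $\|w_n-w_{\mathcal P}\|_\square>1/j$, then refining $\mathcal P$ by the two witnessing vertex sets raises $\|w_{\mathcal P}\|_2^2$ by more than $1/j^2$. By \eqref{eq:L2}, for large $n$ this can happen fewer than $2j^2$ times in a row.

We thus obtain nested partitions $\mathcal P_1,\dots,\mathcal P_{j(n)}$, with $j(n)\to\infty$, such that $\|w_n-w_{\mathcal P_j}\|_\square\le1/j$. Allowing empty parts, we may assume that $\mathcal P_j$ splits each part of $\mathcal P_{j-1}$ into exactly $4^{2j^2}$ parts. Order the vertices lexicographically, so that all parts are intervals. Pass to a diagonal subsequence along which the length of each part, and the integral of $w_n$ over each product of two parts, converge. By \eqref{eq:L2}, products of vanishing measure carry vanishing weight. Hence $w_{\mathcal P_j}$ converges in $L^1$ to a step function $k_j$, and $(k_j)$ is a martingale bounded in $L^2$. Its limit $k\in L^2$ satisfies $\|w_n-k\|_\square\to0$. In particular, $k\ge0$, $\int k=\lim2t(G)/n^{3/2}\ge\frac2{3\sqrt3}$, and the row and column integrals of $K$ are at most $15$.

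If $h\ge0$ has row and column integrals at most $15$, then $\|g\circ h\|_\square$ and $\|h\circ g\|_\square$ are at most $15\|g\|_\square$. So $\C_{w_n}\to\C_k$ and $W_n\circ W_n\to K\circ K$ in the cut norm. Since $\int R_n\to0$, \eqref{eq:cap} shows that $k$ is admissible.

Finally we count pentagons as in \cite{CFSZ}. We have $W_n\circ W_n\le2+2R_n$, so $S_n=\min(W_n\circ W_n,2)$ also converges to $K\circ K$ in the cut norm. There is no closed $5$-walk, so
\[
 \int S_n(x,y)W_n(y,z)S_n(z,x)=0 .
\]
Replacing $W_n$ by $K$ changes this integral by at most $4\|W_n-K\|_\square=o(1)$. Replacing $K$ by $\min(K,1)$ does not increase it. All three factors are now bounded, so we may replace each $S_n$ by $K\circ K$ at a cost of $o(1)$. This proves \eqref{eq:noC5} with $\min(K,1)$ as the middle factor, which is equivalent to \eqref{eq:noC5}.
\end{proof}

\section{Equality in the bipartite estimate}\label{sec:bip}

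The inequality in the next proposition is \cite[Proposition~4.1]{CGZZ}. We use the same coefficients and keep track of equality.

\begin{proposition}\label{prop:bip}
Let $k$ be admissible on a probability space $X\sqcup Y$, where $X$ has measure $p\ge1/2$, and suppose that $k=0$ on $X^2\cup Y^2$. Then $T:=\int k\le\frac2{3\sqrt3}$. Equality forces $p=2/3$ and $k=\sqrt3\cdot\mathbf 1_{X\times Y}$ almost everywhere.
\end{proposition}

\begin{proof}
Let $\bar p=1-p$. We may assume $T>0$. On $X\times Y$ put $A(x,y)=k(x,y)$ and $B(x,y)=k(y,x)$. Integrating \eqref{eq:diag} over $Y$ gives
\[
 \bar p\ge\frac12\int(A+B)^2+\frac12\int B^2\ge\frac{T^2}{2p\bar p}.
\]
If $p\ge2/3$, then $T^2\le2p\bar p^2\le4/27$. Equality requires $p=2/3$, $B=0$ and $A$ constant, so $A=\sqrt3$.

It remains to show that $T^2<4/27$ when $p<2/3$. Let $d=2-3p\in(0,1/2]$ and $\kappa=d/8$. Define
\begin{align*}
 \alpha&=A\circ A^*,&\beta&=B\circ B^*,&\gamma&=A\circ B^*+B\circ A^*&&\text{on }X^2,\\
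 \alpha'&=A^*\circ A,&\beta'&=B^*\circ B,&\gamma'&=A^*\circ B+B^*\circ A&&\text{on }Y^2 .
\end{align*}
The capacity equals $\C_X=\alpha+\beta/2+\gamma$ on $X^2$ and $\C_Y=\alpha'/2+\beta'+\gamma'$ on $Y^2$. Put
\[
 M_X=\alpha+(1-\kappa)^2\gamma-8\kappa(2-\kappa)\beta,\qquad
 M_Y=-2\alpha'+4\kappa\gamma'+4\kappa(2-\kappa)\beta' .
\]
Since $\beta,\alpha'\le2$ and $\kappa\le1/16$, both $2+2d+M_X$ and $4+M_Y$ are nonnegative. Hence
\begin{equation}\label{eq:cert}
 0\le\int(1-\C_X)(2+2d+M_X)+\int(1-\C_Y)(4+M_Y)=L-I-J,
\end{equation}
where $L=(2+2d)p^2+4\bar p^2$,
\[
 I=\int\bigl((2+2d)\C_X-M_X\bigr)+\int(4\C_Y-M_Y),\qquad J=\int\C_XM_X+\int\C_YM_Y .
\]

The products in $J$ are integrals over $4$-cycles. Let $Z=\int(A\circ B^*)(B\circ A^*)\ge0$. Splitting a $4$-cycle along each of its two diagonals gives
\begin{gather*}
 \int\alpha^2=\int\alpha'^2,\quad\int\beta^2=\int\beta'^2,\quad\int\alpha\gamma=\int\alpha'\gamma',\quad\int\beta\gamma=\int\beta'\gamma',\\
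 \int\gamma^2=2\int\alpha'\beta'+2Z,\qquad\int\gamma'^2=2\int\alpha\beta+2Z .
\end{gather*}
The terms $\int\alpha^2$, $\int\beta^2$ and $\int\alpha'\beta'$ cancel in $J$, and we are left with
\[
 J=\kappa^2\int\alpha\gamma+\tfrac12(1-\kappa)(1-9\kappa)\int\beta\gamma+\bigl(\tfrac12-8\kappa+8\kappa^2\bigr)\int\alpha\beta+2(1+\kappa)^2Z\ge0 .
\]
So \eqref{eq:cert} gives $I\le L$.

Let $u(v)$ and $u_B(v)$ be the integrals of $A+B$ and of $B$ over the side not containing $v$. Then
\[
 I=4\int_X(u-\kappa u_B)^2+\int_Y\bigl((1+2d)u^2+(4\kappa-2\kappa^2)uu_B+(4\kappa-6\kappa^2)u_B^2\bigr).
\]
Both integrands are positive semidefinite quadratic forms. With $\theta=\int B$, Jensen's inequality gives
\[
 I\ge\frac{4(T-\kappa\theta)^2}p+\frac{(1+2d)T^2+(4\kappa-2\kappa^2)T\theta+(4\kappa-6\kappa^2)\theta^2}{\bar p}.
\]
Substituting $p=(2-d)/3$ and $\bar p=(1+d)/3$, we obtain
\begin{align*}
 \frac{12p\bar p}{d}\Bigl(I-\frac{27}4LT^2\Bigr)
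 &\ge2(3-2d+d^2)(dT)^2-\frac{50-d}8\,dT\theta+\frac{32-20d+5d^2}8\,\theta^2\\
 &\ge\frac92(dT)^2-\frac{25}4\,dT\theta+\frac{11}4\theta^2>0,
\end{align*}
because the last form is positive definite. Thus $\frac{27}4LT^2<I\le L$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Take $k$ from Proposition~\ref{prop:limit} and let $T=\int k$. Let $N(x)=\{y:K(x,y)>0\}$, and let $\omega$ be the measure of the support of $K$. By Lemma~\ref{lem:diag}, $(2T)^2\le\omega\|K\|_2^2\le4\omega/3$, so $\omega\ge4/9$. The average of $|N(u)|+|N(v)|$ over the support is $2\omega^{-1}\int|N(x)|^2\,dx\ge2\omega$. So $|N(u)|+|N(v)|\ge8/9$ for a set of pairs $(u,v)$ of positive measure in the support.

For such a pair put $X=\{x:(K\circ K)(u,x)>0\}$ and $Y=\{x:(K\circ K)(v,x)>0\}$. For almost every choice of the pair, the following statements hold up to null sets. By \eqref{eq:noC5}, $X$ and $Y$ are disjoint and $K$ vanishes on $X^2\cup Y^2$. Also $N(v)\subseteq X$ and $N(u)\subseteq Y$, because the integral of $K(u,v)K(v,x)$ over the triples with $(K\circ K)(u,x)=0$ is zero. Fix such a pair.

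The complement of $X\cup Y$ has measure $\rho\le1/9$. For $x$ in this complement, $N(x)$ meets $N(u)\cup N(v)$ in a null set, so $|N(x)|\le1/9$. Lemma~\ref{lem:diag} and Cauchy--Schwarz then give $\int K(x,z)\,dz\le\sqrt2/3$. The function $\sqrt{1-\rho}\,k$ is admissible on $X\cup Y$ with the normalized measure. By Proposition~\ref{prop:bip},
\[
 \frac2{3\sqrt3}\le T\le\frac2{3\sqrt3}(1-\rho)^{3/2}+\frac{\sqrt2}3\rho .
\]
The right side is strictly decreasing on $[0,1/9]$. Hence $\rho=0$ and equality holds in Proposition~\ref{prop:bip}. After exchanging the names if necessary, $|X|=2/3$ and $k=\sqrt3\cdot\mathbf 1_{X\times Y}$. Approximating $X$ in measure by unions of vertex intervals, we get the proposition from $\|w_n-k\|_\square\to0$.
\end{proof}

\section{The exact estimate}\label{sec:exact}

\begin{proposition}\label{prop:exact}
There is an absolute constant $c_1>0$ such that every near-extremal sequence has a subsequence with the following properties.
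\begin{enumerate}[label=\textup{(\alph*)}]
\item $t(G)\le f(n)+o(1)-c_1\lambda\,r(G)$.
\item If $t(G)\ge f(n)-\lambda$ and $r(G)\ge1$ throughout, then $t(G)\le f(n)-(\frac14-o(1))\lambda$.
\end{enumerate}
\end{proposition}

The idea is to write the slack in the pair count as a sum over vertices. Each atypical vertex contributes $\Omega(\lambda^2)$ to the slack, which costs $\Omega(\lambda)$ triangles. In return it can account for only $o(\lambda)$ extra triangles. We begin by improving the partition.

\begin{Claim}\label{cl:part}
The partition in Proposition~\ref{prop:approx} can be chosen so that every vertex has $o(\lambda)$ neighbors in its own part.
\end{Claim}

\begin{proof}
Let $X_0,Y_0$ be any partition given by that proposition. The ends of an edge inside $N_2(v)$ have a common neighbor in $N(v)$, since otherwise there is a pentagon. So $N_2(v)$ spans at most $\sum_{x\in N(v)}\tau(x)=O(\lambda^2)$ edges. By Proposition~\ref{prop:approx}, one of $N_2(v)\cap X_0$ and $N_2(v)\cap Y_0$ has size $o(\lambda^2)$. Put $v$ in $X$ if $|N_2(v)\cap X_0|\ge|N_2(v)\cap Y_0|$, and put it in $Y$ otherwise.

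Let $B$ be the set of vertices with at least $\lambda/20$ neighbors in their own part of $X_0\sqcup Y_0$. Then $|B|=o(\lambda^2)$. Let $v\in X$ and apply \eqref{eq:two} with $S=Y_0\cup B$. All but $o(\lambda)$ neighbors $x$ of $v$ have fewer than $\lambda/20$ neighbors in $S$. Such an $x$ has at least $\lambda/5$ neighbors in $X_0\setminus B$, and each of these has at least $\lambda/5$ neighbors in $Y_0$. By \eqref{eq:two}, $|N_2(x)\cap Y_0|\ge\lambda^2/50-O(\lambda)$, so $x\in Y$. The argument for $v\in Y$ is symmetric.

It follows that $X$ and $Y$ span $o(\lambda^3)$ edges each. By Proposition~\ref{prop:approx}, each of them lies in $X_0$ or in $Y_0$ apart from $o(\lambda^2)$ vertices. After exchanging the names if necessary, $|X\triangle X_0|=o(\lambda^2)$. So the conclusion of Proposition~\ref{prop:approx} holds for $X,Y$ as well.
\end{proof}

Fix this partition. An edge is \emph{inner} if its ends lie in the same part, and \emph{crossing} otherwise. We use the following consequence of $C_5$-freeness several times.
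\begin{itemize}
\item[$(*)$] Let $vv'$ be an inner edge and let $z$ be a third vertex of the same part. If $vxz$ and $v'x'z$ are paths with $x,x'$ in the other part, then $x=x'$.
\end{itemize}

Let $a=|Y|$, $b=|X|/2$ and $e=e(X,Y)=(2+o(1))\lambda^3$. Define $\mu>1$ by $a\mu(\mu-1)=b(b-1)$, and put $U=a\mu$. Then $\mu=(1+o(1))\lambda$ and $U(U-a)=ab(b-1)$. By Lemma~\ref{lem:num},
\begin{equation}\label{eq:U}
 U\le f(n)+o(1).
\end{equation}

For $x\in X$, let $M(x)$ be the set of vertices of $X\setminus N[x]$ that have a common neighbor with $x$ in $Y$. Let $m(x)$ be the number of other vertices of $X\setminus N[x]$. Thus $|M(x)|=|X|-m(x)-o(\lambda)$. Let $\Gamma$ be the number of ordered nonadjacent pairs of distinct vertices of $X$ with two common neighbors in $Y$. Let $t_2$ be the number of triangles with exactly two vertices in $X$. Counting the paths of length two with ends in $X$ and middle vertex in $Y$, we get
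\[
 \sum_{y\in Y}d_X(y)(d_X(y)-1)=2t_2+|X|(|X|-1)-2e(X)-\sum_{x\in X}m(x)+\Gamma .
\]
Since $|X|(|X|-2)=4U(\mu-1)$, this rearranges to
\begin{equation}\label{eq:id}
\begin{aligned}
 \Lambda&:=\sum_{x\in X}m(x)+\sum_{y\in Y}(d_X(y)-2\mu)^2-\Gamma\\
 &\phantom{:}=(8\mu-4)(U-e/2)+(2t_2-e)+(|X|-2e(X)).
\end{aligned}
\end{equation}
As $t_2\le t(G)$, it follows that
\begin{equation}\label{eq:master}
 (8\mu-4)(U-t(G))\ge\Lambda-(8\mu-2)(t(G)-e/2)-(|X|-2e(X)).
\end{equation}

For $y\in Y$, let $Q(y)$ be the number of $x\in X$ such that $xy$ lies in a triangle whose third vertex is in $Y$. The two common neighbors of a pair counted by $\Gamma$ are adjacent, by Lemma~\ref{lem:local}(b). Hence
\begin{equation}\label{eq:Gamma}
 \Gamma\le\frac12\sum_{y\in Y}Q(y)^2 .
\end{equation}
A triangle with two vertices in $Y$ either lies in a $K_4$ or contains an arc of $D$ with its tail in $Y$. Each arc lies in only one triangle, so there are $o(\lambda^3)$ such triangles. Thus $\sum_yQ(y)=o(\lambda^3)$, and $\Gamma=o(\lambda^4)$ by \eqref{eq:deg} and \eqref{eq:Gamma}. The right side of \eqref{eq:id} is also $o(\lambda^4)$. Therefore both sums in $\Lambda$ are $o(\lambda^4)$.

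Fix a sufficiently small constant $\delta>0$. Constants hidden in $O(\delta)$ are absolute, and $n$ is large in terms of $\delta$. Define
\begin{gather*}
 E=\{x\in X:m(x)\ge\delta\lambda^2\}\cup\{y\in Y:|d_X(y)-2\mu|\ge\delta\lambda\},\\
 E'=\{v\in V:d_E(v)\ge\delta\lambda\},\qquad W=E\cup E' .
\end{gather*}
We have just shown that $|E|=o(\lambda^2)$.

\begin{Claim}\label{cl:E}
We have $|E'|\le o(1)|E|$, and every vertex outside $E'$ has at most $2\delta\lambda$ neighbors in $W$. Every $x\in X\setminus W$ has $d_Y(x)\ge(1-14\delta)\lambda$.
\end{Claim}

\begin{proof}
Count the paths of length two with ends in $E$ and middle vertex in $E'$. By Lemma~\ref{lem:local} and \eqref{eq:deg},
\[
 |E'|\,\delta\lambda(\delta\lambda-1)\le2|E|^2+50\lambda|E|,
\]
which gives the first statement. By \eqref{eq:two}, every vertex $v$ satisfies $\delta\lambda\,d_{E'}(v)\le2|E|+75\lambda$. So $d_{E'}(v)=o(\lambda)$, which gives the second. Finally, for $x\in X\setminus W$,
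\[
 (2-\delta-o(1))\lambda^2\le|M(x)|\le\sum_{y\in N(x)\cap Y}d_X(y)\le(2+\delta+o(1))\lambda\,d_Y(x)+25\delta\lambda^2 .\qedhere
\]
\end{proof}

\begin{Claim}\label{cl:Y}
No vertex of $Y\setminus W$ has a neighbor in $Y$. Moreover, $\Lambda\ge\delta^2\lambda^2|W|/4$.
\end{Claim}

\begin{proof}
Let $y\in Y\setminus E'$ have a neighbor $y'\in Y$. We bound $d_X(y)$ in two ways.

First, consider the walks $yxz$ with $x\in X$ and $z\in Y$. Give such a walk weight $2$ if $x$ is counted by $Q(y)$, and weight $1$ otherwise. By Claim~\ref{cl:E}, the total weight is at least $\lambda(d_X(y)+Q(y))-O(\delta)\lambda^2$. The walks ending in $N[y]$ have total weight $O(\lambda)$. By Lemma~\ref{lem:local}(b), any other $z$ is the end of at most two walks, and if there are two then both have weight $1$. So the total weight is at most $2|Y|+O(\lambda)$, and
\begin{equation}\label{eq:Y1}
 d_X(y)+Q(y)\le2\lambda+O(\delta)\lambda .
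\end{equation}

Second, for $v\in Y$ let $\nu(v)$ be the number of walks $vxz$ with $x\in X$ and $z\in Y$. By $(*)$ and Lemma~\ref{lem:local}(b), each $z\notin N[y]\cup N[y']$ is the end of at most two such walks starting in $\{y,y'\}$. Only $O(\lambda)$ of these walks end in $N[y]\cup N[y']$. Hence
\begin{equation}\label{eq:Y2}
 \nu(y)+\nu(y')\le2|Y|+O(\lambda).
\end{equation}
Claim~\ref{cl:E} gives $\nu(y)\ge\lambda d_X(y)-O(\delta)\lambda^2$. Claim~\ref{cl:part} and \eqref{eq:deg} give $\nu(y')\ge\lambda^2/25$. So $d_X(y)\le2\lambda-\lambda/25+O(\delta)\lambda$.

Combining this with \eqref{eq:Y1}, for small $\delta$ we have
\[
 2\mu-d_X(y)\ge0.9\max\{Q(y),\lambda/25\}.
\]
In particular $y\in E$, which proves the first statement. We also get $\frac12Q(y)^2\le\frac23(d_X(y)-2\mu)^2$. This inequality holds trivially when $y$ has no neighbor in $Y$, so it holds on all of $Y\setminus E'$. By \eqref{eq:Gamma} and Claim~\ref{cl:E},
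\[
 \Lambda\ge\sum_{x\in X}m(x)+\frac13\sum_{y\in Y\setminus E'}(d_X(y)-2\mu)^2-O(\lambda^2)|E'|
 \ge\Bigl(\frac{\delta^2}3-o(1)\Bigr)\lambda^2|W| .\qedhere
\]
\end{proof}

\begin{Claim}\label{cl:X}
If $x'xx''$ is a path inside $X$, then $m(x)+m(x')+m(x'')\ge(2-o(1))\lambda^2$. The edges inside $X\setminus W$ form a matching, and each of them lies in at least three triangles. Every vertex of $X\setminus W$ has a neighbor in $X$.
\end{Claim}

\begin{proof}
By $(*)$, each vertex of $M(x)\cap M(x')\cap M(x'')$ is adjacent to a vertex of $Y$ that is joined to all of $x,x',x''$. There is at most one such vertex of $Y$, since two of them, $y_1$ and $y_2$, would give the pentagon $xx'y_1x''y_2$. So the triple intersection has at most $25\lambda$ elements, and the first statement follows. In particular, $X\setminus W$ contains no such path.

If $xx'$ is an edge inside $X\setminus W$, then $|M(x)\cap M(x')|\ge\lambda^2$. By $(*)$ and \eqref{eq:deg}, $x$ and $x'$ have at least $\lambda/25$ common neighbors.

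Finally, suppose that $x\in X\setminus W$ has no neighbor in $X$. Every edge lies in a triangle, so every neighbor of $x$ has a neighbor in $Y$. By Claim~\ref{cl:Y}, $N(x)\subseteq W$. This contradicts Claim~\ref{cl:E} and \eqref{eq:deg}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
(a) By Claims~\ref{cl:Y} and~\ref{cl:X}, every triangle of $G-W$ consists of an edge of the matching in $X\setminus W$ and a vertex of $Y\setminus W$. Two matching edges cannot both form triangles with the same two vertices of $Y$, as this would give a pentagon. So $(G-W)^\triangle$ is a Bollob\'as--Gy\H ori graph, in which isolated vertices count as empty lines. Thus $r(G)\le|W|$.

Call a triangle \emph{regular} if it has two crossing edges and neither of them lies in another triangle. There are at most $e/2$ regular triangles. Every other triangle has an inner edge that lies in at most two triangles. This is clear in a $K_4$. In a book, one of the two edges other than the spine must be inner. By Claims~\ref{cl:Y} and~\ref{cl:X}, such an inner edge meets $W$. By Claim~\ref{cl:part}, only $o(\lambda)|W|$ inner edges meet $W$. Together with the last statement of Claim~\ref{cl:X}, this gives
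\begin{equation}\label{eq:extra}
 t(G)-e/2\le o(\lambda)|W|,\qquad|X|-2e(X)\le|W| .
\end{equation}
Now \eqref{eq:master} and Claim~\ref{cl:Y} give
\begin{equation}\label{eq:loss}
 U-t(G)\ge\delta^2\lambda|W|/40 .
\end{equation}
With \eqref{eq:U}, this proves (a).

(b) By \eqref{eq:U} and \eqref{eq:loss}, $|W|$ is now bounded in terms of $\delta$. In particular, $E'=\varnothing$. By \eqref{eq:master} and \eqref{eq:extra}, $(8\mu-4)(U-t(G))\ge\Lambda-o(\lambda^2)$. Since $\delta$ can be arbitrarily small, it suffices to prove that $\Lambda\ge(2-O(\delta))\lambda^2$.

Suppose first that $Y$ spans no edge. Then $\Gamma=0$. The edges inside $X$ do not form a matching, since otherwise $r(G)=0$ as in (a). So the first statement of Claim~\ref{cl:X} gives the required bound.

Now let $yy'$ be an edge inside $Y$. As $E'=\varnothing$, Claim~\ref{cl:E} applies to both $y$ and $y'$, and \eqref{eq:Y2} gives $d_X(y)+d_X(y')\le(2+O(\delta))\lambda$. Hence
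\[
 (d_X(y)-2\mu)^2+(d_X(y')-2\mu)^2\ge(2-O(\delta))\lambda^2 .
\]
It remains to show that $\sum_xm(x)\ge\Gamma-o(\lambda^2)$.

Let $(x,z)$ be counted by $\Gamma$, with common neighbors $y_1,y_2\in Y$. These are adjacent, so they lie in $W$. Therefore each $x$ occurs in $O(\lambda)$ such pairs. By Claims~\ref{cl:part} and~\ref{cl:X}, all but $o(\lambda)$ vertices $x\in X$ have a partner $\tilde x$ in the matching inside $X\setminus W$. For such an $x$, the vertices $\tilde x$ and $z$ are distinct. They are not adjacent, since $\tilde xxy_1y_2z$ would be a pentagon. They have no common neighbor $w\in Y$, since $\tilde xxy_izw$ would be a pentagon for $y_i\ne w$. So $z$ is counted by $m(\tilde x)$. The map $(x,z)\mapsto(\tilde x,z)$ is injective, and this completes the proof.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
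Suppose that the first inequality fails for every $c>0$. Then there are $C_5$-free graphs $G$ of orders $n\to\infty$ with $r(G)\ge1$ and
\[
 t(G)\ge f(n)-o(\lambda)\,r(G).
\]
While the current graph has order $i\ge2$ and has a vertex in fewer than $\frac14\sqrt{i/3}$ triangles, delete that vertex. At the end, delete all edges that lie in no triangle. Call the result $G'$ and let $n'$ be its order. By \eqref{eq:f},
\[
 f(i)-f(i-1)-\tfrac14\sqrt{i/3}\ge\tfrac12\sqrt{(i-1)/3}-\tfrac14\sqrt{i/3}\ge\tfrac1{10}\sqrt{i/3}.
\]
Summing over $n'<i\le n$, we obtain
\begin{equation}\label{eq:del}
 t(G')-f(n')\ge\frac\lambda{20}(n-n')-o(\lambda)\,r(G).
\end{equation}
We have $r(G)\le n$, and $t(G')=O(n'^{3/2})$ by \cite{BG}. So \eqref{eq:del} forces $n'=\Omega(n)$, and the graphs $G'$ form a near-extremal sequence. By Proposition~\ref{prop:exact}(a) and \eqref{eq:del}, along a subsequence,
\[
 \frac\lambda{20}(n-n')+c_1\sqrt{n'/3}\;r(G')\le o(\lambda)\,r(G).
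\]
This is impossible, because $1\le r(G)\le(n-n')+r(G')$. The first inequality is proved.

If $r(G)=0$, then $t(G)$ is the number of incidences of a partial linear space with $a+2b=n$, and Lemma~\ref{lem:num} gives $t(G)<f(n)+1$. Together with the first inequality, this shows that for large $n$
\begin{equation}\label{eq:ceil}
 \ex(n,K_3,C_5)\le\lceil f(n)\rceil .
\end{equation}

Suppose that the second inequality fails. Then for some fixed $\varepsilon>0$ there are arbitrarily large $G$ with $r(G)\ge1$ and $t(G)\ge f(n)-(\frac14-\varepsilon)\lambda$. If some vertex $v$ had $\tau(v)<\lambda/4$, then \eqref{eq:f} would give $t(G-v)\ge f(n-1)+\varepsilon\lambda-o(1)$, contrary to \eqref{eq:ceil}. So the graphs $G^\triangle$ are reduced, and they contradict Proposition~\ref{prop:exact}(b).
\end{proof}

For projective planes we need one more count. Its first step is Roman's use of the integrality of line sizes \cite{Ro}. We also use the integrality of point degrees.

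\begin{lemma}\label{lem:proj}
Let $q$ be a large integer and $N=q^2+q+1$. A partial linear space with $b$ points and $a$ lines, where $a+2b=3N$, has at most $(q+1)N$ incidences.
\end{lemma}

\begin{proof}
Suppose that there are $e>(q+1)N$ incidences. For $n=3N$ we have $s^2=q^2+2q/3+O(1)$, and \eqref{eq:f} gives
\begin{equation}\label{eq:sixth}
 f(3N)=(q+1)N+q/6+O(1).
\end{equation}
Hence the function in \eqref{eq:h} satisfies $h(s^2-b)\ge-(\frac13+o(1))q^4$, which forces $|s^2-b|\le(\frac13+o(1))q$. So we may write $b=N-x$ and $a=N+2x$ with an integer $|x|\le q$.

For every line $\ell$ and every integer $j$ we have
\begin{equation}\label{eq:int}
 (|\ell|-j)(|\ell|-j-1)\ge0 .
\end{equation}
Summing over the lines gives $2je\le b(b-1)+aj(j+1)$. The choices $j=q+1$ and $j=q$ yield
\[
 e-(q+1)N\le\frac{x(x+4q+3)}{2q+2}\qquad\text{and}\qquad e-(q+1)N\le\frac{x(x-1)}{2q}.
\]
The first excludes $x<0$, and the second excludes $x\in\{0,1,2\}$. So $3\le x\le q$.

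For a point $P$ on $q+1+i$ lines, let $w(P)=\sum_{\ell\ni P}1/|\ell|$. Then $\sum_Pw(P)\le a$. By \eqref{eq:int}, $1/|\ell|\ge(2j+1-|\ell|)/(j(j+1))$ for $j\ge1$. Also $\sum_{\ell\ni P}(|\ell|-1)\le b-1$. The choices $j=q$ and $j=q-1$ give
\[
 w(P)\ge1+\frac x{q(q+1)}+\frac{2i}{q+1}\qquad\text{and}\qquad w(P)\ge1+\frac{x-2}{q(q-1)}+\frac{2i}q .
\]
Put $\sigma=\frac2{q+1}+\frac{2(x-2)}{q(q^2-1)}$, so that $\frac2{q+1}\le\sigma\le\frac2q$. Using the first bound for $i\le0$ and the second for $i\ge1$, we get
\[
 w(P)\ge1+\frac x{q(q+1)}+\sigma i
\]
for every point. The sum of the numbers $i$ over all points is $e-b(q+1)\ge x(q+1)$. Therefore
\[
 N+2x\ge(N-x)\Bigl(1+\frac x{q(q+1)}\Bigr)+\sigma x(q+1)=N+2x+\frac{2x(x-2)}{q(q-1)}-\frac{x(x-1)}{q(q+1)} .
\]
This is false for $x\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The general upper bound follows from \eqref{eq:ceil} and \eqref{eq:f}.

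(i) Here $s=q$ and $f(n)=q^3+q^2$. An affine plane of order $q$ has $q^2$ points, $q^2+q$ lines and $q^3+q^2$ incidences, so its graph attains the bound. Conversely, let $t(G)=q^3+q^2$. By Theorem~\ref{thm:stab}, $G^\triangle$ is the graph of a partial linear space. By Lemma~\ref{lem:num}, this space has $q^2$ points and $q^2+q$ lines, and equality holds in the pair count. So all lines have $q$ points and every two points are collinear. That is, the space is an affine plane of order $q$.

It remains to show that $G=G^\triangle$. It suffices to join any two nonadjacent vertices of $G^\triangle$ by a path of length four.
\begin{itemize}
\item For two lines, pass through a third line that meets them in different points.
\item For copies of two different points, pass through a point that is not on the line joining them.
\item For a line $\ell$ and a copy of a point $P\notin\ell$, go from $\ell$ to one of its points $P'$, then to the line $PP'$, then to the other copy of $P$, and then to the given copy.
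\end{itemize}

(ii) Let $N=q^2+q+1$ and suppose that $t(G)>(q+1)N$. By \eqref{eq:sixth}, $t(G)\ge f(n)-(\frac16+o(1))\lambda$. Since $\frac16<\frac14$, Theorem~\ref{thm:stab} gives $r(G)=0$. This contradicts Lemma~\ref{lem:proj}. A projective plane of order $q$ has $N$ points, $N$ lines and $(q+1)N$ incidences, so its graph attains the bound.
\end{proof}

\section{Proofs of the applications}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
The upper bounds follow from Theorem~\ref{thm:main}. For the lower bounds, let $q=s+g$ be the least prime with $q\ge s$. In the affine plane of order $q$, keep all $q^2+q$ lines and any $b=\lfloor(n-q^2-q)/2\rfloor$ points. This is possible, since $0\le b\le q^2$. The corresponding graph has at most $n$ vertices, and its number of triangles is
\[
 (q+1)b\ge\frac{q+1}2(2s^2-2sg-g^2-g-1)=f(n)-(g^2+g)\Bigl(s+\frac{q+1}2\Bigr)-\frac{q+1}2 .
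\]
Hence $\ex(n,K_3,C_5)\ge f(n)-O\bigl(s(1+g)^2\bigr)$.

Baker, Harman and Pintz \cite{BHP} proved that $[x-x^{0.525},x]$ contains a prime for all large $x$. So $g=O(s^{0.525})$, and the error is $O(n^{1.025})$. Jia \cite{Jia} proved that, for each fixed $\varepsilon>0$, the interval $[m,m+m^{1/20+\varepsilon}]$ contains a prime for all integers $m$ in a set of density one. Each value $m=\lceil s\rceil$ arises from $O(m)$ values of $n$. So $g=O(s^{0.06})$ for all $n$ in a set of density one, and for these $n$ the error is $O(n^{0.56})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:berge}]
We use the comparison from \cite{CGZZ}. Consider a triple system with no Berge cycle of length $3$, $4$ or $5$, and the graph of all pairs covered by its triples. Suppose that this graph has a pentagon, and choose a covering triple for each of its edges. A triple is chosen at most twice, and if twice then for consecutive edges. Replacing each such pair of edges by its chord gives a Berge cycle of length $3$, $4$ or $5$. So the graph is $C_5$-free, and $\ex_3(n,\mathcal B)\le\ex(n,K_3,C_5)$.

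Conversely, take the triangles of a Bollob\'as--Gy\H ori graph as triples. The graph has no pentagon. Each of its cycles of length $3$ or $4$ contains the two edges from some line to the two copies of some point, and these two edges lie in one and the same triple only. So the triple system has no Berge cycle of length $3$, $4$ or $5$. All lower bounds in Theorems~\ref{thm:main} and~\ref{thm:second} come from such graphs, and the theorem follows.
\end{proof}

\end{document}
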